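\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Maximum permanents with prescribed eigenvalues]{Maximum Permanents with Prescribed Eigenvalues and the Drew--Johnson Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\Herm}{\mathcal{H}}

\begin{document}

\begin{abstract}
In 1965 Marcus and Minc asked for the largest permanent of a positive semidefinite Hermitian matrix with given eigenvalues. Drew and Johnson solved the problem for matrices of order three, and conjectured that in every order the maximum is attained by a persymmetric matrix. We show that their conjecture is false in every order $n\geq 4$. In order four, the eigenvalues $18,6,0,0$ give a counterexample. We also show that computing the maximum is NP-hard in the strong sense, so that the question of Marcus and Minc has no efficiently computable answer unless $\mathrm{P}=\mathrm{NP}$. The proofs use an expansion of the permanent near the identity matrix, in which the terms that depend only on the spectrum are separated from those that involve one or two distinguished indices. This reduces the problem to maximizing the sum of the fourth powers of the absolute values of the entries of a Hermitian matrix with zero diagonal and given spectrum.
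\end{abstract}

\maketitle

\section{Introduction}

The determinant of a Hermitian matrix is a function of its eigenvalues, but the permanent is not. It is therefore natural to ask for the range of the permanent on a unitary conjugacy class. For positive semidefinite matrices the lower end of the range is known: Schur's inequality $\per A\geq \det A$ shows that the minimum is attained at a diagonal matrix (see \cite{Minc:1978}). This paper concerns the upper end.

We call a function of a Hermitian matrix \textit{central} if it is invariant under unitary conjugation. Near the identity matrix, the permanent differs from a central function by terms in which some index is repeated. Up to degree four these terms are of two kinds. Those attached to a single index form a negative sum of squares, which fixes the diagonal of a maximizing matrix. Those attached to a pair of indices form a sum of fourth powers, which favours matrices whose off-diagonal weight lies in few entries. For suitable spectra this forces the indices to fall into clusters. The clusters need not be arranged symmetrically, and the distribution of the eigenvalues among them can encode a hard combinatorial problem.

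\subsection{The Marcus--Minc problem and the persymmetry conjecture}

For $\lambda\in\mathbb{R}^n$, let $\Herm(\lambda)$ be the set of Hermitian matrices with eigenvalues $\lambda_1,\ldots,\lambda_n$. The following question is posed in the survey of Marcus and Minc \cite{MarcusMinc:1965}.

\begin{prob}[Marcus--Minc Problem]
\label{prob:MM}
Given $\lambda_1,\ldots,\lambda_n\geq 0$, determine
\[
M(\lambda):=\max\{\per A : A\in\Herm(\lambda)\}.
\]
\end{prob}

A matrix at which the maximum is attained is called a \textit{maximizer}. Marcus and Minc \cite{MarcusMinc:1965a} proved that $M(\lambda)\leq \frac1n\sum_i\lambda_i^n$. Grone, Johnson, S\'a and Wolkowicz \cite{GJSW:1986} found a first-order condition that a maximizer must satisfy. Mehta \cite{Mehta:1977} conjectured that some maximizer has constant diagonal, and this was disproved by Drew and Johnson \cite{DrewJohnson:1989a}. In \cite{DrewJohnson:1989} they solved Problem \ref{prob:MM} for $n=3$, and found that a weaker symmetry does hold in that case.

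\begin{defn}[Persymmetric matrix]
A matrix $A$ of order $n$ is \emph{persymmetric} if $A_{ij}=A_{n+1-j,\,n+1-i}$ for all $i$ and $j$.
\end{defn}

\begin{conj}[Drew and Johnson]
\label{conj:DJ}
For all $\lambda_1,\ldots,\lambda_n\geq 0$ there is a persymmetric maximizer.
\end{conj}

The history of these questions is reviewed in \cite{CheonWanless:2005} and \cite{Zhang:2016}. We show that Conjecture \ref{conj:DJ} holds only for $n\leq 3$. An integer matrix with eigenvalues $18,6,0,0$ has permanent $10800$, whereas no persymmetric Hermitian matrix with these eigenvalues has permanent above $10692$ (Theorem \ref{thm:four}). For each $n\geq 4$, the conjecture fails on a nonempty open set of positive spectra (Theorem \ref{thm:all-orders}).

\subsection{The complexity of the maximum}

The conjectures of Mehta and of Drew and Johnson would have narrowed the search for a formula for $M(\lambda)$. Their failure raises the question of whether a usable formula exists at all. Such a formula would solve the following problem.

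\begin{prob}[Maximum Permanent Decision Problem]
\label{prob:decision}
Given positive rational numbers $\lambda_1,\ldots,\lambda_n$ and $t$, decide whether $M(\lambda)\geq t$.
\end{prob}

We prove that Problem \ref{prob:decision} is NP-hard in the strong sense, that is, even when all numerators and denominators are written in unary (Theorem \ref{thm:hard}). Unless $\mathrm{P}=\mathrm{NP}$, there is also no fully polynomial approximation scheme for $M$. In this sense Problem \ref{prob:MM} has a negative answer. The hardness does not come from evaluating permanents: the input contains no matrix, and in our reduction a positive answer is witnessed by a direct sum of blocks of order three.

\subsection{Organization of the paper}

Section \ref{sec:background} collects notation and the standard results that we use. Section \ref{sec:encoding} expands the permanent near the identity and reduces Problem \ref{prob:MM}, for spectra near $(1,\ldots,1)$, to a quartic problem. Section \ref{sec:quartic} gives estimates for the quartic problem. Section \ref{sec:applications} contains the counterexamples to Conjecture \ref{conj:DJ} and the proof of NP-hardness.

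\section{Background Definitions and Results}
\label{sec:background}

\subsection{Hermitian matrices}

Throughout, $n\geq 2$, and the constants implied by $O(\cdot)$ are absolute. The operator norm is denoted by $\|\cdot\|$ and the Frobenius norm by $\|\cdot\|_F$. For a Hermitian matrix $Z$, let
\[
d(Z):=\Big(\sum_i Z_{ii}^2\Big)^{1/2}
\qquad\text{and}\qquad
q(Z):=\sum_{i,j}|Z_{ij}|^4 .
\]
A Hermitian matrix is \emph{hollow} if its diagonal is zero.

We use two results which may be found in \cite{Bhatia:1997}. By Weyl's inequality, the $i$th largest eigenvalues of Hermitian matrices $Z$ and $Z'$ differ by at most $\|Z-Z'\|$. By the Schur--Horn theorem, $\Herm(z)$ contains a hollow matrix whenever $\sum_i z_i=0$. For such $z$, define
\[
Q(z):=\max\{q(Z): Z\in\Herm(z),\ Z \text{ hollow}\}.
\]

For unit vectors $u$ and $v$, the matrix $uu^*-vv^*$ has trace zero and rank at most two, so
\begin{equation}
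\label{eqn:projections}
\|uu^*-vv^*\|^2=\tfrac12\|uu^*-vv^*\|_F^2=1-|u^*v|^2 .
\end{equation}

Let $R$ be the permutation matrix of the \emph{reversal} $i\mapsto n+1-i$. A matrix $A$ is persymmetric precisely when $RA^{\mathsf T}R=A$. Hence any polynomial in a persymmetric matrix is persymmetric. For Hermitian $A$ the condition reads $R\bar AR=A$.

\subsection{Permanents and symmetric functions}

Let $h_k(X)$ be the complete homogeneous symmetric function of degree $k$ in the eigenvalues of $X$. For a vector $\nu$ of $n$ nonnegative integers, let $X[\nu]$ be obtained from $X$ by taking row and column $i$ with multiplicity $\nu_i$. The trace of the $k$th symmetric power of $X$, computed in the basis of monomials, is
\begin{equation}
\label{eqn:macmahon}
h_k(X)=\sum_{\nu_1+\cdots+\nu_n=k}\frac{\per X[\nu]}{\nu_1!\cdots\nu_n!}.
\end{equation}
This is the permanental form of MacMahon's Master Theorem. Let $\sigma_k(X)$ be the part of this sum in which every $\nu_i$ is $0$ or $1$. Then
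\begin{equation}
\label{eqn:principal}
\per(I+X)=\sum_{k\geq 0}\sigma_k(X).
\end{equation}

We also need the rank two case of the inner product formula of Marcus and Newman \cite{MarcusNewman:1962}, which follows directly by expanding the permanent. If $\prod_{i}(u_ix+w_iy)=\sum_j f_jx^{n-j}y^j$, then
\begin{equation}
\label{eqn:rank-two}
\per(\lambda_1uu^*+\lambda_2ww^*)=\sum_{0\leq j\leq n} j!\,(n-j)!\,\lambda_1^{n-j}\lambda_2^{j}\,|f_j|^2 .
\end{equation}

\subsection{Numerical matching}
\label{sec:matching}

An instance of \textsc{Numerical 3-Dimensional Matching} consists of positive integers $a_i,b_i,c_i$ for $1\leq i\leq m$, and a bound $B$. It asks whether these $3m$ numbers can be divided into $m$ triples, each with one member from each list and with sum $B$. The problem is NP-complete in the strong sense \cite[Problem SP16]{GareyJohnson:1979}. We may assume that each number is at most $B$ and that their total is $mB$, since otherwise the answer is negative.

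\section{A quartic encoding for spectra near the identity}
\label{sec:encoding}

Equations (\ref{eqn:macmahon}) and (\ref{eqn:principal}) show that $\per(I+X)$ differs from a central function by terms with a repeated index. As we shall see, those attached to a single index involve the diagonal of $X+X^2$. It is therefore convenient to substitute $X=W-W^2$, for which $X+X^2$ agrees with $W$ to second order. Define the central function
\[
\Gamma(W):=\sum_{0\leq k\leq 4}h_k(W-W^2).
\]

\begin{lemma}
\label{lem:expansion}
There is an absolute constant $C\geq 2$ such that, for every Hermitian matrix $W$ of order $n$ with $\|W\|\leq\rho\leq 1/(4n)$,
\[
\Big|\per(I+W-W^2)-\Gamma(W)+d(W)^2-\tfrac12q(W)\Big|\leq Cn^5\big(\rho\, d(W)^2+\rho^5\big).
\]
\end{lemma}
\begin{proof}
Let $X=W-W^2$, so that $\|X\|\leq 2\rho$. Put $x_i=X_{ii}$, $y_i=(X^2)_{ii}=\sum_j|X_{ij}|^2$ and $\xi=\max_i|x_i|$. We evaluate $h_k(X)-\sigma_k(X)$ from (\ref{eqn:macmahon}). It vanishes for $k\leq 1$, and
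\begin{align*}
h_2(X)-\sigma_2(X)&=\sum_i x_i^2,\\
h_3(X)-\sigma_3(X)&=\sum_{i\neq j}\big(x_i^2x_j+2x_i|X_{ij}|^2\big)+\sum_ix_i^3
=2\sum_ix_iy_i+O(n^2\xi^3).
\end{align*}
For $k=4$, each monomial involves at most three distinct indices, so those containing a diagonal entry contribute $O(n^3\rho^3\xi)$. This accounts for all terms in which an index occurs three or four times. Apart from such monomials, the multiset $\{i,i,j,l\}$ contributes $2|X_{ij}|^2|X_{il}|^2$, and the multiset $\{i,i,j,j\}$ contributes $|X_{ij}|^4$. Thus
\[
h_4(X)-\sigma_4(X)=\sum_iy_i^2-\tfrac12q(X)+O(n^3\rho^3\xi).
\]
For $k\geq 5$ we use $|\sigma_k(X)|\leq(2n\rho)^k$, together with $2n\rho\leq\frac12$. By (\ref{eqn:principal}),
\[
\per(I+X)=\Gamma(W)-\sum_i(x_i+y_i)^2+\tfrac12q(X)+O(n^2\xi^3+n^3\rho^3\xi+n^5\rho^5).
\]

Write $d=d(W)$. Since $X+X^2=W-2W^3+W^4$, we have $x_i+y_i=W_{ii}+O(\rho^3)$, and so
\[
\sum_i(x_i+y_i)^2=d^2+O(n\rho^3d+n\rho^6).
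\]
Also $q(X)=q(W)+O(n^2\rho^5)$ and $\xi\leq\min(\rho,d)+\rho^2$. Since $2\rho^3d\leq\rho d^2+\rho^5$, each error term is $O(n^5(\rho d^2+\rho^5))$.
\end{proof}

Now fix $z\in\mathbb{R}^n$ with $\sum_iz_i=0$, and $r\geq 1$ with $|z_i|\leq r$ for all $i$. For $0<\eps\leq 1/(2Cn^5r)$, define the positive vector $\lambda(z,\eps)$ by
\[
\lambda_i(z,\eps):=1+\eps z_i-\eps^2z_i^2 .
\]
The function $w\mapsto w-w^2$ is injective on $[-\frac14,\frac14]$. Hence
\[
Z\longmapsto A_\eps(Z):=I+\eps Z-\eps^2Z^2
\]
is a bijection from $\Herm(z)$ to $\Herm(\lambda(z,\eps))$, and $Z$ is a polynomial in $A_\eps(Z)$. In particular, $Z$ is persymmetric if and only if $A_\eps(Z)$ is. Let $\Gamma(z,\eps)$ be the common value of $\Gamma(\eps Z)$ for $Z\in\Herm(z)$, and define the \emph{score} $s_\eps(Z)$ by
\[
\per A_\eps(Z)=\Gamma(z,\eps)+\tfrac12\eps^4s_\eps(Z).
\]

\begin{lemma}
\label{lem:encoding}
Let $\eta=2Cn^5r^5\eps$. For every $Z\in\Herm(z)$,
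\[
s_\eps(Z)\leq q(Z)-\eps^{-2}d(Z)^2+\eta .
\]
If $Z$ is hollow, then $s_\eps(Z)\geq q(Z)-\eta$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:expansion} with $W=\eps Z$ and $\rho=r\eps$, noting that $Cn^5\rho\leq\frac12$.
\end{proof}

\begin{cor}
\label{cor:limit}
For fixed $z$, as $\eps\to0$,
\[
M(\lambda(z,\eps))=\Gamma(z,\eps)+\tfrac12Q(z)\eps^4+o(\eps^4).
\]
If $A_\eps(Z_\eps)$ is a maximizer for each $\eps$, then every limit point of $Z_\eps$ is a hollow matrix $Z\in\Herm(z)$ with $q(Z)=Q(z)$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:encoding},
\[
Q(z)-\eta\leq s_\eps(Z_\eps)\leq q(Z_\eps)-\eps^{-2}d(Z_\eps)^2+\eta .
\]
The function $q$ is bounded on the compact set $\Herm(z)$, so $d(Z_\eps)\to0$. Thus a limit point $Z$ is hollow and has $q(Z)\geq Q(z)$, which forces $q(Z)=Q(z)$. It follows that $q(Z_\eps)\to Q(z)$, and hence that $s_\eps(Z_\eps)\to Q(z)$.
\end{proof}

\section{Estimates for the quartic problem}
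\label{sec:quartic}

\subsection{Spectra near those of disjoint unions of cliques}

Let $\mu$ be a partition of $n$, padded with zeros to have $n$ entries. The adjacency matrix of a disjoint union of cliques whose sizes are the parts of $\mu$ has eigenvalues $\mu_i-1$. The value of $q$ at this matrix is
\[
N_\mu:=\sum_i\mu_i(\mu_i-1)=\sum_i(\mu_i-1)^2 .
\]
This is the largest value of $q$ on hollow matrices $Z$ with the same spectrum. Indeed, $I+Z$ is positive semidefinite, so $|Z_{ij}|\leq1$ and $q(Z)\leq\tr Z^2=N_\mu$. The next lemma shows that nearly extremal matrices retain the clique structure.

\begin{lemma}
\label{lem:rigidity}
Let $0<\delta\leq 1/(100n^4)$. Let $Z$ be hollow, with eigenvalues $z_1\geq\cdots\geq z_n$. Suppose that $|z_i-(\mu_i-1)|\leq\delta$ for all $i$, and that $q(Z)\geq N_\mu-\delta$. Then there is a partition of $\{1,\ldots,n\}$ into blocks, whose sizes are the parts of $\mu$, such that
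\begin{enumerate}
\item distinct indices $i$ and $j$ lie in the same block if and only if $|Z_{ij}|^2>\frac12$, and
\item the sum $T$ of $|Z_{ij}|^2$ over ordered pairs of indices in different blocks is at most $6n^2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $G=I+Z/(1+\delta)$ is positive semidefinite with unit diagonal, so it is the Gram matrix of unit vectors $v_1,\ldots,v_n\in\mathbb{C}^n$. Let $P_i=v_iv_i^*$ and $g_{ij}=|G_{ij}|^2\in[0,1]$. Since $\sum_i|\mu_i-1|\leq2n$, we have $\tr Z^2\leq N_\mu+5n\delta$. As $N_\mu\leq n(n-1)$, it follows that
\begin{equation}
\label{eqn:near-binary}
\sum_{i\neq j}g_{ij}(1-g_{ij})\leq N_\mu+5n\delta-(1-4\delta)(N_\mu-\delta)\leq5n^2\delta=:\omega .
\end{equation}
Each pair occurs twice in this sum, so $\min(g_{ij},1-g_{ij})\leq\omega\leq1/(20n^2)$.

Write $i\sim j$ if $g_{ij}\geq1-\omega$. By (\ref{eqn:projections}), this means that $\|P_i-P_j\|\leq\sqrt\omega$. If $i\sim j$ and $j\sim l$, then $1-g_{il}\leq4\omega<1-\omega$, so $i\sim l$. Thus $\sim$ is an equivalence relation. Its classes satisfy (1), and (\ref{eqn:near-binary}) gives
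\[
T\leq\frac{(1+\delta)^2\omega}{1-\omega}\leq6n^2\delta .
\]

It remains to find the sizes of the classes. Choose one representative $a$ from each class, and let $n_a$ be the size of its class. The matrices $G$ and $\sum_iP_i$ have the same spectrum, and
\[
\Big\|\sum_iP_i-\sum_an_aP_a\Big\|\leq n\sqrt\omega .
\]
The nonzero eigenvalues of $\sum_an_aP_a$ are those of the matrix $(\sqrt{n_an_b}\,G_{ab})$ indexed by the representatives. This matrix has diagonal entries $n_a$, and its off-diagonal part has Frobenius norm at most $n\sqrt\omega$. By Weyl's inequality, the eigenvalues of $G$ are within $2n\sqrt\omega<\frac12$ of the class sizes, arranged in decreasing order and padded with zeros. They are also within $n\delta<\frac12$ of the integers $\mu_i$. Hence the two lists of integers agree.
\end{proof}

\subsection{Hollow matrices of order three}

In order three the quartic problem can be solved exactly.

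\begin{lemma}
\label{lem:three}
Let $z_1>0\geq z_2\geq z_3$ and $z_1+z_2+z_3=0$. Then
\[
Q(z_1,z_2,z_3)=2z_3^4+z_1^2z_2^2,
\]
and the maximum is attained by a real matrix.
\end{lemma}
\begin{proof}
Let $Z\in\Herm(z)$ be hollow, and let $e_1,e_2,e_3$ be the elementary symmetric functions of $|Z_{12}|^2$, $|Z_{13}|^2$ and $|Z_{23}|^2$. Then $q(Z)=2(e_1^2-2e_2)$, and $e_1=\frac12\tr Z^2$ is determined by $z$. We must therefore minimize $e_2$.

Put $a=-z_3>0$. Since $Z+aI$ is positive semidefinite, $|Z_{ij}|\leq a$, so $\prod_{i<j}(a^2-|Z_{ij}|^2)\geq0$. Since $\det Z=2\,\mathrm{Re}(Z_{12}Z_{23}Z_{31})$, we also have $e_3\geq\frac14(\det Z)^2$. Together these give
\[
a^2e_2\geq a^4e_1-a^6+\tfrac14(\det Z)^2 .
\]
The right side depends only on $z$, and equality holds if $Z$ is real and has an entry equal to $a$. Such a matrix is
\[
\begin{pmatrix}0&b&b\\ b&0&a\\ b&a&0\end{pmatrix},\qquad\text{where } 2b^2=-z_1z_2 .
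\]
Its characteristic polynomial is $(x+a)(x^2-ax-2b^2)$, whose roots are $z_3$, $z_1$ and $z_2$. The value of $q$ at it is $2a^4+4b^4=2z_3^4+z_1^2z_2^2$.
\end{proof}

Near $(2,-1,-1)$ this function is, to second order, a sum of functions of the separate eigenvalues. Let $D$ be the set of real numbers within $\frac1{10}$ of $2$ or of $-1$, and define $\varphi$ on $D$ by
\[
\varphi(2+x):=6+8x+5x^2,\qquad \varphi(-1+x):=-4x+8x^2\qquad\big(|x|\leq\tfrac1{10}\big).
\]

\begin{cor}
\label{cor:additive}
Let $z=(2+\gamma,-1+\alpha,-1+\beta)$, where $\alpha+\beta+\gamma=0$ and $|\alpha|,|\beta|,|\gamma|\leq\delta\leq\frac1{10}$. Then
\[
Q(z)=\varphi(z_1)+\varphi(z_2)+\varphi(z_3)+O(\delta^3).
\]
\end{cor}
\begin{proof}
We may assume that $\alpha\geq\beta$. By Lemma \ref{lem:three},
\[
Q(z)=6-8(\alpha+\beta)+4\gamma+4\alpha^2+12\beta^2+\gamma^2-8\alpha\gamma+O(\delta^3).
\]
Substituting $\alpha+\beta=-\gamma$ and $2\alpha\gamma=\beta^2-\alpha^2-\gamma^2$ turns the polynomial on the right into $6+12\gamma+8\alpha^2+8\beta^2+5\gamma^2$, which equals $\sum_i\varphi(z_i)$.
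\end{proof}

\subsection{Spectra near that of a disjoint union of triangles}

The next lemma measures what is lost by allowing nonzero entries between blocks. Its proof is the usual proof of Klein's trace inequality (see \cite{Carlen:2010}).

\begin{lemma}
\label{lem:klein}
Let $Z$ be Hermitian, and let $Z'$ be its block diagonal part with respect to a partition of the indices. If the spectra of $Z$ and $Z'$ lie in $D$, then
\[
\tr\varphi(Z)\geq\tr\varphi(Z')+\|Z-Z'\|_F^2 .
\]
\end{lemma}
\begin{proof}
We first check that
\begin{equation}
\label{eqn:tangent}
\varphi(y)\geq\varphi(x)+\varphi'(x)(y-x)+(y-x)^2\qquad(x,y\in D).
\end{equation}
Write $\varphi(x)=2x^2-2+\psi(x)$, where $\psi(x)$ is $3(x-2)^2$ near $2$ and $6(x+1)^2$ near $-1$. Then (\ref{eqn:tangent}) says that $\psi(y)-\psi(x)-\psi'(x)(y-x)\geq-(y-x)^2$. If $x$ and $y$ lie in the same interval of $D$, the left side is nonnegative. Otherwise $2.8\leq|y-x|\leq3.2$. Since $0\leq\psi\leq0.06$ and $|\psi'|\leq1.2$ on $D$, the left side is then at least $-3.9>-(2.8)^2$.

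Let $u_a$ and $w_b$ be orthonormal bases of eigenvectors of $Z'$ and $Z$, with eigenvalues $x_a$ and $y_b$. Multiply (\ref{eqn:tangent}) at $(x_a,y_b)$ by $|u_a^*w_b|^2$ and sum over $a$ and $b$. This gives
\[
\tr\varphi(Z)\geq\tr\varphi(Z')+\tr\big(\varphi'(Z')(Z-Z')\big)+\tr(Z-Z')^2 .
\]
The middle term vanishes, because $\varphi'(Z')$ is block diagonal and the diagonal blocks of $Z-Z'$ are zero.
\end{proof}

Combining these results shows that $q(Z)$ can be close to $\tr\varphi(Z)$ only if the spectrum splits into triples with sums close to zero.

\begin{lemma}
\label{lem:triples}
There is an absolute constant $c>0$ with the following property. Let $n=3m$ and $0<\delta\leq cn^{-5}$. Let $Z$ be hollow, with $m$ eigenvalues within $\delta$ of $2$ and $2m$ eigenvalues within $\delta$ of $-1$. Suppose that
\[
\Delta:=\tr\varphi(Z)-q(Z)\leq\delta .
\]
Then the eigenvalues of $Z$ can be divided into $m$ triples, each containing exactly one eigenvalue near $2$, such that the sum $s$ of each triple satisfies
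\[
s^2\leq18\Delta+O(n\delta^3).
\]
\end{lemma}
\begin{proof}
We have $\tr\varphi(Z)\geq6m-8n\delta$, so $q(Z)\geq6m-9n\delta$. For small $c$, Lemma \ref{lem:rigidity} applies with $\mu=(3^m)$ and with $9n\delta$ in place of $\delta$. It gives a partition into blocks of size three. Let $Z'$ be the corresponding block diagonal part of $Z$. Then
\[
T=\|Z-Z'\|_F^2\leq54n^3\delta\leq54cn^{-2}.
\]
By Weyl's inequality, corresponding eigenvalues of $Z$ and $Z'$ differ by at most $\sqrt T$. Thus each eigenvalue of $Z'$ is within $\delta+\sqrt T\leq\frac1{10}$ of $2$ or of $-1$. Each block of $Z'$ has trace zero, so exactly one of its eigenvalues is near $2$. The blocks therefore divide the eigenvalues of $Z$ into triples of the required kind, with sums satisfying $s^2\leq9T$.

The entries outside the blocks contribute at most $T^2$ to $q(Z)$. Applying Corollary \ref{cor:additive} to each block, and then Lemma \ref{lem:klein}, we obtain
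\begin{align*}
q(Z)&\leq\tr\varphi(Z')+O\big(n(\delta+\sqrt T)^3\big)+T^2\\
&\leq\tr\varphi(Z)-T+O(n\delta^3)+O(nT^{3/2})+T^2 .
\end{align*}
Since $n\sqrt T\leq\sqrt{54c}$, the last two terms total at most $T/2$ when $c$ is small enough. Hence $T\leq2\Delta+O(n\delta^3)$, and the bound on $s^2$ follows.
\end{proof}

\section{Applications to the Marcus--Minc problem}
\label{sec:applications}

\subsection{Spectra with no persymmetric maximizer}

We begin with an explicit counterexample to Conjecture \ref{conj:DJ}, which can be checked without the preceding estimates.

\begin{thm}
\label{thm:four}
The matrix
\[
A_0=\begin{pmatrix}9&3&3&3\\3&5&5&5\\3&5&5&5\\3&5&5&5\end{pmatrix}
\]
lies in $\Herm(18,6,0,0)$ and has permanent $10800$. Every persymmetric matrix in $\Herm(18,6,0,0)$ has permanent at most $10692$.
\end{thm}
\begin{proof}
The matrix $A_0$ has rank two. The vectors $(1,1,1,1)$ and $(3,-1,-1,-1)$ are eigenvectors with eigenvalues $18$ and $6$. Separating the six permutations that fix $1$ from the other eighteen gives
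\[
\per A_0=6\cdot9\cdot5^3+18\cdot3^2\cdot5^2=10800 .
\]

Now let $A=18uu^*+6ww^*$ be persymmetric, with $u$ and $w$ orthonormal. The antilinear involution $v\mapsto R\bar v$ commutes with $A$, and the eigenvalues $18$ and $6$ are simple. After multiplying $u$ and $w$ by scalars of modulus one, we may therefore assume that $u_{5-i}=\bar u_i$ and $w_{5-i}=\bar w_i$. For real $x$ and $y$ we then have
\[
\prod_{1\leq i\leq4}(u_ix+w_iy)=p_1p_2,\qquad\text{where } p_i=|u_ix+w_iy|^2 ,
\]
and $2(p_1+p_2)=|xu+yw|^2=x^2+y^2$. Hence $4p_1$ and $4p_2$ are the two forms
\[
x^2+y^2\pm(ax^2+2bxy+cy^2)
\]
for some real $a$, $b$ and $c$. Both forms are nonnegative, so $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ has norm at most one. In particular, $a^2+b^2\leq1$ and $b^2+c^2\leq1$. The coefficients of $16p_1p_2$ are
\[
1-a^2,\qquad-4ab,\qquad2(1-2b^2-ac),\qquad-4bc,\qquad1-c^2 .
\]
By (\ref{eqn:rank-two}), $\per A=\frac{243}{2}F$, where
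\[
F=81(1-a^2)^2+108a^2b^2+6(1-2b^2-ac)^2+12b^2c^2+(1-c^2)^2 .
\]
The two constraints give
\begin{align*}
81(1-a^2)^2+108a^2b^2&\leq81(1-a^2)^2+108a^2(1-a^2)\leq81-54a^2,\\
(1-2b^2-ac)^2&\leq(1-2b^2)^2+2|ac|+a^2\leq1-4b^2c^2+2|ac|+a^2,\\
(1-c^2)^2&\leq1-c^2 .
\end{align*}
Therefore
\[
F\leq88-48a^2+12|ac|-c^2=88-12a^2-(6|a|-|c|)^2\leq88,
\]
and $\per A\leq\frac{243}{2}\cdot88=10692$.
\end{proof}

The matrix $A_0$ is the Gram matrix of a list of vectors, all but one of which are equal. The same configuration gives counterexamples in all larger orders, by way of the quartic problem.

\begin{lemma}
\label{lem:no-persymmetric}
For every $n\geq4$ there is a vector $z\in\mathbb{R}^n$ with sum zero such that every persymmetric hollow matrix $Z\in\Herm(z)$ has $q(Z)<Q(z)$.
\end{lemma}
\begin{proof}
Let $k=2\lfloor n/2\rfloor\geq4$ and $N=k(k-1)$. Let $\mu=(k)$ if $n$ is even, and $\mu=(k,1)$ if $n$ is odd. For $0<\theta<1$, choose real unit vectors $u$ and $v$ with $(u^{\mathsf T}v)^2=1-\theta$. Form the list consisting of $k-1$ copies of $u$, one copy of $v$ and, if $n$ is odd, one unit vector orthogonal to both. Let $I+Z_\theta$ be its Gram matrix, and let $z$ be the spectrum of the hollow matrix $Z_\theta$. With $\Theta=2(k-1)\theta$, we have
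\begin{equation}
\label{eqn:trial}
\sum_iz_i^2=N-\Theta,\qquad q(Z_\theta)=N-2\Theta+\frac{\Theta^2}{2(k-1)} .
\end{equation}

As $\theta\to0$, the ordered eigenvalues $z_i$ tend to $\mu_i-1$, and $q(Z_\theta)$ tends to $N=N_\mu$. Fix $\theta$ so small that $\Theta\leq1$ and that Lemma \ref{lem:rigidity}, with $\delta=1/(100n^4)$, applies to every hollow $Z\in\Herm(z)$ with $q(Z)\geq q(Z_\theta)$. Suppose that some such $Z$ is persymmetric.

The lemma gives a block $V$ of size $k$, with $T\leq1$. The reversal preserves the numbers $|Z_{ij}|$, so it preserves $V$. If $n$ is odd, it must fix the one index outside $V$. In either case it has no fixed point in $V$.

The matrix $I+Z$ has the same spectrum as $I+Z_\theta$, so it is the Gram matrix of unit vectors $v_i$. Regard the matrices $v_iv_i^*/\sqrt2$, for $i\in V$, as points of the real Euclidean space of Hermitian matrices. Translate them to points $y_i$ with sum zero. By (\ref{eqn:projections}),
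\[
|y_i-y_j|^2=1-|Z_{ij}|^2\qquad(i,j\in V,\ i\neq j).
\]
Let $S=\sum_{i\in V}|y_i|^2$. Then $\sum_{j\in V}|y_i-y_j|^2=k|y_i|^2+S$. Summing over $i$ and using (\ref{eqn:trial}) gives $2kS=\Theta+T$. The same identity shows that $|y_i|=|y_{n+1-i}|$. As these two indices are distinct, $|y_i|^2\leq S/2$. Hence, by the Cauchy--Schwarz inequality,
\[
\sum_{i,j\in V}|y_i-y_j|^4=2k\sum_{i\in V}|y_i|^4+2S^2+4\sum_{i,j\in V}\langle y_i,y_j\rangle^2\leq(k+6)S^2 .
\]
Put $\kappa=(k+6)/(4k^2)$. Since $\kappa<\frac14$ and $\Theta,T\leq1$, we obtain
\[
q(Z)\leq N-2(\Theta+T)+\kappa(\Theta+T)^2+T^2\leq N-2\Theta+\kappa\Theta^2 .
\]
But
\[
\frac1{2(k-1)}-\kappa=\frac{(k-2)(k-3)}{4k^2(k-1)}>0,
\]
so $q(Z)<q(Z_\theta)$ by (\ref{eqn:trial}), a contradiction. Thus every persymmetric hollow matrix in $\Herm(z)$ has $q(Z)<q(Z_\theta)\leq Q(z)$.
\end{proof}

\begin{thm}
\label{thm:all-orders}
For every $n\geq4$ there is a nonempty open set of vectors $\lambda\in(0,\infty)^n$ for which no maximizer is persymmetric.
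\end{thm}
\begin{proof}
Take $z$ as in Lemma \ref{lem:no-persymmetric}. Suppose that $\lambda(z,\eps)$ has a persymmetric maximizer $A_\eps(Z_\eps)$ for arbitrarily small $\eps$. These matrices $Z_\eps$ are persymmetric. By Corollary \ref{cor:limit}, they have a limit point which is persymmetric, hollow and attains $Q(z)$. This contradicts the choice of $z$. So some positive spectrum has no persymmetric maximizer.

The function $M$ is continuous, being the maximum over the unitary group of a jointly continuous function. A bounded sequence of persymmetric maximizers therefore has a subsequence converging to a persymmetric maximizer. Hence the spectra that have a persymmetric maximizer form a closed set, and its complement is open.
\end{proof}

\subsection{NP-hardness of the maximum}

We now turn to Problem \ref{prob:decision}. Here we use the fact that the error terms in Lemmas \ref{lem:encoding} and \ref{lem:triples} depend polynomially on $n$.

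\begin{thm}
\label{thm:hard}
Problem \ref{prob:decision} is NP-hard in the strong sense. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm approximates $M(\lambda)$ with relative error $\zeta$ in time polynomial in $1/\zeta$ and the length of the input. Both statements also hold when the maximum is taken over real symmetric matrices.
\end{thm}
\begin{proof}
Take an instance of the matching problem of Section \ref{sec:matching}. Put $n=3m$ and $L=3B$, and define the integers
\[
\gamma_i=c_i-B,\qquad\alpha_i=a_i+2B,\qquad\alpha_{m+i}=b_i-2B\qquad(1\leq i\leq m).
\]
They have absolute value at most $L$ and sum zero. A sum $\gamma_i+\alpha_j+\alpha_l$ is positive if $j,l\leq m$ and negative if $j,l>m$. Hence the instance has a solution if and only if these integers can be divided into triples with sum zero, each containing exactly one $\gamma_i$.

Let $K$ be a positive integer, chosen sufficiently large in terms of the absolute constants above and independently of the instance. Set
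\[
\tau=\frac1{Kn^5L^3},\qquad\eps=\tau^3,\qquad\delta=2L\tau .
\]
Let $z$ consist of the $m$ numbers $2+\tau\gamma_i$ and the $2m$ numbers $-1+\tau\alpha_j$. Then $\sum_iz_i=0$, and we may take $r=3$ in Section \ref{sec:encoding}. The required upper bounds on $\eps$ and $\delta$ hold, and
\begin{equation}
\label{eqn:errors}
\eta=O(n^5\eps)=O(\tau^2/K),\qquad n\delta^3=O(\tau^2/K).
\end{equation}
With $\Phi=\sum_i\varphi(z_i)$, the instance of Problem \ref{prob:decision} is
\[
\lambda=\lambda(z,\eps),\qquad t=\Gamma(z,\eps)+\tfrac12\eps^4\Big(\Phi-\frac{\tau^2}{100}\Big).
\]
These numbers lie between $\frac12$ and $2$ and can be computed in polynomial time. They have a common denominator which is $200$ times a fixed power of $1/\tau$. So their numerators and denominators are bounded by a polynomial in $m$ and $B$. There are two directions to verify.

\noindent\textbf{A solution gives a large permanent}: Suppose that the matching instance has a solution. Then $z$ splits into triples of the kind in Corollary \ref{cor:additive}. Let $Z$ be the direct sum of the corresponding real hollow matrices from Lemma \ref{lem:three}. Then $q(Z)=\Phi+O(n\delta^3)$. By Lemma \ref{lem:encoding} and (\ref{eqn:errors}),
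\[
s_\eps(Z)\geq\Phi-O(\tau^2/K)\geq\Phi-\frac{\tau^2}{200}.
\]
Thus the real symmetric matrix $A_\eps(Z)\in\Herm(\lambda)$ satisfies
\begin{equation}
\label{eqn:gap}
\per A_\eps(Z)\geq t+\frac{\eps^4\tau^2}{400}.
\end{equation}

\noindent\textbf{A large permanent gives a solution}: Suppose that $M(\lambda)\geq t$. By Lemma \ref{lem:encoding}, some $Z\in\Herm(z)$ satisfies
\[
q(Z)-\eps^{-2}d(Z)^2\geq\Phi-\frac{\tau^2}{100}-\eta>0 .
\]
Since $q(Z)\leq9\tr Z^2\leq81n$, this gives $d(Z)\leq9\sqrt n\,\eps$.

Let $Z_0$ be obtained from $Z$ by replacing the diagonal with zeros. By Weyl's inequality, its eigenvalues are within $9\sqrt n\,\eps$ of the corresponding entries of $z$. Hence $m$ of them are within $\delta$ of $2$, the others are within $\delta$ of $-1$, and $\tr\varphi(Z_0)=\Phi+O(n^{3/2}\eps)$. As $|Z_{ii}|\leq3\leq1/\eps$, we also have
\[
q(Z_0)=q(Z)-\sum_iZ_{ii}^4\geq q(Z)-\eps^{-2}d(Z)^2 .
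\]
It follows from (\ref{eqn:errors}) that
\[
\tr\varphi(Z_0)-q(Z_0)\leq\frac{\tau^2}{100}+O(\tau^2/K)\leq\delta .
\]

By Lemma \ref{lem:triples}, the eigenvalues of $Z_0$ split into triples, each with one member near $2$, whose sums satisfy
\[
s^2\leq\frac{18\tau^2}{100}+O(\tau^2/K)\leq\frac{\tau^2}{4}.
\]
The corresponding triples of entries of $z$ have sums of absolute value at most $\tau/2+27\sqrt n\,\eps<\tau$. Each of these sums has the form $\tau(\gamma_i+\alpha_j+\alpha_l)$, and is therefore an integer multiple of $\tau$. So every sum is zero, and the matching instance has a solution.

This proves NP-hardness in the strong sense. Moreover, either $M(\lambda)<t$ or $M(\lambda)$ is at least the right side of (\ref{eqn:gap}). The relative gap between these cases is at least the reciprocal of a polynomial in $m$ and $B$, so an approximation algorithm of the stated kind would distinguish them in time polynomial in $m$ and $B$. Finally, the matrix in (\ref{eqn:gap}) is real, while the second direction applies to all Hermitian matrices. The same reduction therefore proves the statements for real symmetric matrices.
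\end{proof}

\section{Concluding Comments}

Theorem \ref{thm:hard} concerns the general form of Problem \ref{prob:MM}, and does not exclude formulae for special families of spectra. The reduction uses matrices of full rank with an unbounded number of distinct eigenvalues, and it says nothing about spectra of bounded rank. For stochastic matrices of bounded rank a sharp bound on the permanent is known, and it is attained by a direct sum of constant blocks \cite{Lavi:2026}. Theorem \ref{thm:four} shows that, when the eigenvalues are prescribed, equal clusters need not be optimal even in rank two. The gap in (\ref{eqn:gap}) is only inverse polynomial, and we do not know whether $M(\lambda)$ can be approximated within a constant factor in polynomial time.

\end{document}
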